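# Prime values of products of integer-valued polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An irreducible polynomial is expected to take infinitely many prime values unless a fixed divisor prevents it, while a reducible one takes only finitely many. How large this finite number can be, in terms of the degree, depends on what is assumed about the factors.

All polynomials below have rational coefficients, and *integer-valued* means mapping $\mathbb Z$ into $\mathbb Z$. As in [2], negatives of primes count as prime values, and
$$P(f)=\#\{a\in\mathbb Z: f(a)\text{ is prime}\},\qquad E(f)=\#\{a\in\mathbb Z: f(a)=\pm1\}.$$

Chen and Ruzsa [3] showed that the maximum of $\log P(f)$ over reducible integer-valued polynomials of degree $n$ has order $n/\log n$. For reducible polynomials with integer coefficients, Ore [10] proved $P(f)\le n+2$ when $n\ne4,5$.

We study the intermediate case, where $f=gh$ and both factors are nonconstant and integer-valued. At a prime value one of the factors equals $\pm1$, so
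$$P(f)\le E(g)+E(h)\le 2n.\tag{1.1}$$
Chen, Kun, Pete, Ruzsa and Timár [2] improved this to $P(f)<(1.8723\ldots+o(1))n$, and gave examples with $P(f)\ge n+1$ in every degree. We know of no later improvement. We show that the correct constant is $1$.

**Theorem 1.** *If a polynomial $f$ of degree $n$ is the product of two nonconstant integer-valued polynomials, then*
$$P(f)\le n+O(n/\log n).$$
*Consequently the maximum of $P(f)$ over these polynomials is $(1+o(1))n$.*

It is also shown in [2] that an integer-valued polynomial takes values in a fixed finite set at most $(1+4/e)n+O(\log n)$ times. Here too the correct constant is $1$, even for a set that grows with the degree.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $f$ be an integer-valued polynomial of sufficiently large degree $n$, and let $A=\{a\in\mathbb Z:|f(a)|\le n/8\}$. Then*

*(a) every interval of length $2n^{1+c}$ contains fewer than $n+n^{1-c}$ elements of $A$;*

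*(b) $|A|\le n+O(n/\log n)$.*

More is known when the points are *consecutive* integers. Von zur Gathen and Roche [7] proved that a polynomial of degree $n$ can be two-valued on at most $n+O(n^{0.548})$ consecutive integers, and conjectured $n+O(1)$. Cohen, Shpilka and Tal [4] treated larger sets of values. Sun and Wang [12] recently obtained the error term $O(n^{1/3}(\log n)^{2/3})$ in the two-valued case. These results do not apply to arbitrary sets of points, which is what (1.1) requires. We do not decide whether the error term in Theorem 1 can be replaced by $O(1)$. That would imply the conjecture of von zur Gathen and Roche, as explained at the end of Section 2.

Like [7] and [4], we work modulo primes comparable with the degree. We compare $f$ modulo the largest prime $p$ in its denominator with $f$ modulo a larger prime. The larger prime is supplied by the following result.

**Theorem 3.** *There is an absolute constant $\eta>0$ such that, for every sufficiently large prime $p$, every set $B\subset\{1,\dots,p\}$ with $|B|\ge p^{1-\eta}$ contains elements $b>b'$ for which $p+b-b'$ is prime.*

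For $1+b-b'$ in place of $p+b-b'$, this is Green's power-saving form [8] of a theorem of Sárközy [11]. Our shift is as large as the interval, so we give a full proof. Three ideas are adapted from [8]: the shape of the arithmetic weight, a kernel with a square-root singularity, and additive twists for characters of prime power conductor. In place of Green's damping series we make an extremal choice of a modulus and a twist.

## 2. Integer-valued polynomials

Here we deduce Theorems 1 and 2 from Theorem 3. Let $f$ and $A$ be as in Theorem 2. We may assume $|A|>n$.

Let $L$ be the leading coefficient of $f$, and let $D$ be the least positive integer with $Df\in\mathbb Z[x]$. Since $n!f\in\mathbb Z[x]$, we have $D\mid n!$, and $n!L$ is a nonzero integer. For any elements $a_0<\dots<a_n$ of $A$, Lagrange interpolation gives
$$|L|\le\frac n8\sum_{i=0}^n\ \prod_{j\ne i}|a_i-a_j|^{-1}.\tag{2.1}$$

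**Lemma 2.1.** *Fix $c>0$. If $n$ is large, all but at most $2n/(c\log n)$ elements of $A$ lie in an interval of length $2n^{1+c}$.*

*Proof.* Put $u=\lceil n/(c\log n)\rceil$. It suffices to show that the $u$-th smallest and the $u$-th largest element of $A$ differ by at most $2n^{1+c}$. Suppose not, and choose $a_0,\dots,a_n$ so as to include the $u$ smallest and the $u$ largest elements.

Each $a_i$ is at distance more than $n^{1+c}$ from every member of one of these two groups. Among its distances to the other $n-u$ points, no value occurs more than twice. Hence
$$\prod_{j\ne i}|a_i-a_j|\ge n^{(1+c)u}\,2^{-n}(n-u)!\ge n^{cu}2^{-n}n!\ge (e/2)^n n!.$$
Now (2.1) gives $|n!L|<1$, which is impossible. ∎

**Lemma 2.2.** *If $n$ is large, then $D>1$, and the largest prime factor $p$ of $D$ satisfies $n/4<p\le n$.*

*Proof.* The $i$-th product of distances in (2.1) is at least $i!(n-i)!$, so $|n!L|\le n2^n$. The integer $n!L=(n!/D)(DL)$ is divisible by every prime up to $n$ that does not divide $D$. The product of the primes in $(n/4,n]$ is $e^{(3/4+o(1))n}$, and $3/4>\log2$. So one of these primes divides $D$. The upper bound follows from $D\mid n!$. ∎

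**Lemma 2.3.** *Let $p$ be a prime dividing $D$. Any set of $n+k$ integers contains at least $k/2$ disjoint pairs $\{a,b\}$ with $a\equiv b\pmod p$ and $f(a)\ne f(b)$.*

*Proof.* By the minimality of $D$, the reduction of $Df$ modulo $p$ is not the zero polynomial. Let $\mu_r$ be the multiplicity of the residue $r$ as a root of this reduction, so that $\sum_r\mu_r\le n$.

For any integer $v$, the polynomial $Df-Dv$ has the same reduction. It is divisible in $\mathbb Z[x]$ by $\prod(x-a)$, taken over the integers $a$ with $f(a)=v$. Hence $f$ takes any given value at most $\mu_r$ times in the class $r$.

Take a maximal family of disjoint pairs of the required kind. In each class, $f$ is constant on the unpaired points. So at most $\sum_r\mu_r\le n$ points are unpaired. ∎

*Proof of Theorem 2.* Put $c=\eta/5$, where $\eta<1$ is as in Theorem 3, and let $p$ be the prime of Lemma 2.2. Part (b) follows from (a) and Lemma 2.1.

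Suppose that, contrary to (a), at least $n+n^{1-c}$ elements of $A$ lie in $[x_0,x_0+2n^{1+c}]$, where $x_0$ is an integer. By Lemma 2.3 they contain at least $n^{1-c}/2$ disjoint pairs $a>b$ with $p\mid a-b$ and $f(a)\ne f(b)$.

Colour the integers of $[-n/8,n/8]$ red or blue independently at random. For each pair, the probability that $f(a)$ is red and $f(b)$ is blue is $1/4$. Fix a colouring in which at least $n^{1-c}/8$ pairs have this property, and keep only those pairs. For each of them write
$$a=b+mp,\qquad b=x_0+r+m(jp+y-1),$$
where
$$1\le m\le 8n^c,\qquad 0\le r<m,\qquad 0\le j\le 8n^c,\qquad 1\le y\le p.$$
There are $O(n^{3c})$ triples $(m,r,j)$. So for large $n$ one triple is shared by at least $n^{1-5c}\ge p^{1-\eta}$ pairs. These pairs have distinct values of $y$.

By Theorem 3, two of them, say $(a,b)$ and $(a',b')$ with parameters $y>y'$, make $q=p+y-y'$ prime. Then $a-b'=mq$. Since $q>p$, the prime $q$ does not divide $D$, and therefore $f(a)\equiv f(b')\pmod q$. But $|f(a)-f(b')|\le n/4<q$, so $f(a)=f(b')$. This is a contradiction, because $f(a)$ is red and $f(b')$ is blue. ∎

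*Proof of Theorem 1.* Let $g$ be integer-valued of degree $d\ge1$. By Theorem 2(b) for large $d$, and by the bound $E(g)\le2d$ otherwise,
$$E(g)\le d+O\big(d/\log(d+1)\big).$$
The function $d/\log(d+1)$ is increasing, so the upper bound follows from (1.1). The lower bound is given by the examples of [2]. ∎

**Remark.** Only Lemma 2.1 stands in the way of a power saving in Theorem 1. We cannot exclude that about $n/\log n$ elements of $A$ lie very far from the others.

To see the connection with [7], let $\phi$ be a nonconstant polynomial of degree $d\le N$ that maps $\{0,\dots,N\}$ into $\{0,1\}$. It is integer-valued. By the Green–Tao theorem [9], some linear $h\in\mathbb Z[x]$ is prime at $0,\dots,N$. Then $f=(2\phi-1)h$ has degree $d+1$ and $P(f)\ge N+1$. A general bound $P(f)\le\deg f+O(1)$ would therefore give $N-d=O(1)$.

## 3. Two weights

To prove Theorem 3 we weight the shifted primes so that their Fourier transform has an essentially positive real part. The weight is the product of an arithmetic factor and a continuous factor, and this section studies both.

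From now on $p$ is a large prime, $\ell$ denotes a prime, $\omega(q)$ is the number of distinct prime factors of $q$, and $e(x)=e^{2\pi ix}$. Implied constants are absolute.

Let $120\mid m$ and $m\le M<p$. For $\ell\ge7$ put
$$\delta_\ell=\frac{\ell-4}{\ell-2},\qquad \psi_\ell(d)=3\cdot1_{\ell\mid d}-\delta_\ell1_{\ell\mid d-p}-(1-\delta_\ell).$$
The arithmetic weight is
$$\Psi(d)=\varphi(m)1_{m\mid d}\sum_r\psi_r(d),\qquad \psi_r=\prod_{\ell\mid r}\psi_\ell,$$
where $r$ runs over the squarefree numbers up to $M$ that are coprime to $m$.

By the *norm* of a periodic function we mean the sum of the absolute values of its Fourier coefficients. It is submultiplicative and dominates the maximum modulus. The indicator of a residue class has norm $1$. Thus
$$\|\psi_\ell\|\le4,\qquad\|\psi_r\|\le r,\qquad\|\Psi\|\le M^3,\tag{3.1}$$
and the frequencies of $\Psi$ have denominators at most $M^2$.

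Every $\alpha\in\mathbb Q/\mathbb Z$ is uniquely a sum $\sum_\ell\alpha_\ell$, where the denominator of $\alpha_\ell$ is a power of $\ell$. For any multiple $m$ of $120$, let $q$ be the denominator of $m\alpha$. If $q$ is squarefree and coprime to $m$, put
$$V_m(\alpha)=\prod_{\ell\mid q}v_\ell(\alpha_\ell),\qquad v_\ell(\alpha_\ell)=\frac{3-2\delta_\ell\cos(2\pi p\alpha_\ell)}{\ell-1}.$$
Otherwise put $V_m(\alpha)=0$. Since $0<v_\ell\le5/(\ell-1)$, we have
$$0\le V_m(\alpha)\le1,\qquad V_m(0)=1,\qquad V_m(\alpha)\ll q^{-1/2}.\tag{3.2}$$

Let $\chi$ be a primitive character of conductor $q_\chi$; we allow $\chi=1$. For a periodic function $H$, take a period $R$ divisible by $q_\chi$ and define
$$\mathbf E_\chi H=\frac1{\varphi(R)}\sum_{\substack{d\bmod R\\(p+d,R)=1}}H(d)\,\overline\chi(p+d).$$
This does not depend on the choice of $R$. Write $a_\chi(\alpha)=\mathbf E_\chi\big(\Psi(d)e(\alpha d)\big)$.

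**Lemma 3.1.** *Let $\alpha$ be a rational number with denominator less than $p$.*

*(a) We have $a_1(\alpha)=V_m(\alpha)+O(M^{-1/3})$.*

*(b) Let $q_\chi<p$ and $t=q_\chi/(q_\chi,m^2)$. There is a rational $\xi_\chi$, independent of $\alpha$, such that*
$$|a_\chi(\alpha)|\ll t^{-1/3}V_{mt}(\alpha-\xi_\chi)+M^{-1/3}.$$

*Proof.* By the Chinese remainder theorem, the contribution of each $r$ to $a_\chi(\alpha)$ is a product of local means, one for each prime $\ell$. Let $\chi_\ell$ be the component of $\chi$ at $\ell$, and let $\ell^\nu$ be its conductor.

Suppose that $\nu\ge1$ and that the denominator of $\tau$ is a power of $\ell$. Translation by $\ell^\nu$ and the usual bound for Gauss sums give
$$\mathbf E_{\chi_\ell}e(\tau d)=0\ \text{ unless }\ \ell^\nu\tau\in\mathbb Z,\qquad |\mathbf E_{\chi_\ell}e(\tau d)|\le\frac{\ell^{\nu/2}}{\varphi(\ell^\nu)}.\tag{3.3}$$
We distinguish three kinds of primes.

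(i) Let $\ell^j\,\|\,m$ with $j\ge1$. Then $\ell^s\,\|\,t$, where $s=\max(\nu-2j,0)$. The local mean is the average over $y$ of
$$\overline\chi_\ell(p+\ell^jy)\,e(\alpha_\ell\ell^jy).$$
Let $\bar p$ be an inverse of $p$ modulo $\ell^\nu$. Since $2j+s\ge\nu$,
$$p+\ell^j(y+\ell^s)\equiv(p+\ell^jy)(1+\bar p\,\ell^{j+s})\pmod{\ell^\nu}.$$
So replacing $y$ by $y+\ell^s$ multiplies the averaged function by $\zeta e(\ell^{j+s}\alpha_\ell)$, where $\zeta=\overline\chi_\ell(1+\bar p\,\ell^{j+s})$. The order of the root of unity $\zeta$ is a power of $\ell$. Choose $\xi_\ell$, with denominator a power of $\ell$, such that $\zeta e(\ell^{j+s}\xi_\ell)=1$; take $\xi_\ell=0$ if $\zeta=1$.

The local mean vanishes unless $\ell^{j+s}(\alpha_\ell-\xi_\ell)\in\mathbb Z$. Its modulus is at most $\ell^{-s/2}$. This is trivial if $s=0$, and for $s>0$ the estimate (3.3) gives the bound $\varphi(\ell^j)\ell^{\nu/2}/\varphi(\ell^\nu)=\ell^{-s/2}$.

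(ii) Let $\ell\nmid m$ and $\nu\ge1$, so that $\ell^\nu\,\|\,t$. The local mean is $\mathbf E_{\chi_\ell}e(\alpha_\ell d)$ if $\ell\nmid r$, and $\mathbf E_{\chi_\ell}\big(\psi_\ell(d)e(\alpha_\ell d)\big)$ if $\ell\mid r$. By (3.1) and (3.3), both vanish unless $\ell^\nu\alpha_\ell\in\mathbb Z$, and both have modulus at most $5\ell^{-\nu/2}$.

(iii) Let $\ell\nmid m$ and $\nu=0$; these are the primes not dividing $mt$. The local mean is
$$X=\mathbf E_1e(\alpha_\ell d)\ \text{ if }\ell\nmid r,\qquad Y=\mathbf E_1\big(\psi_\ell(d)e(\alpha_\ell d)\big)\ \text{ if }\ell\mid r.$$
Note that $1+\psi_\ell=\delta_\ell(1-1_{\ell\mid d-p})+3\cdot1_{\ell\mid d}$. Summing over the classes $d\not\equiv-p\pmod\ell$, we find:

- if $\alpha_\ell=0$, then $X=1$ and $Y=0$;
- if $\alpha_\ell$ has denominator $\ell$, then $|X|=1/(\ell-1)$ and $X+Y=v_\ell(\alpha_\ell)$, so that $|X|+|Y|\le7/(\ell-1)$;
- if $\alpha_\ell$ has a larger denominator, then $X=Y=0$.

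Put $\xi_\chi=\sum_{\ell\mid m}\xi_\ell$, and let $q$ be the denominator of $mt(\alpha-\xi_\chi)$. If $q$ is not squarefree or not coprime to $mt$, then $a_\chi(\alpha)=0$ by (i)–(iii), and also $V_{mt}(\alpha-\xi_\chi)=0$. Otherwise only the numbers $r=r_1r_2$ with $r_1\mid t$ and $r_2\mid q$ contribute. For each of them, the product of the local means at the primes dividing $mt$ has modulus at most $5^{\omega(t)}t^{-1/2}$.

If $tq\le M$, the condition $r\le M$ is automatic. Summing over $r_2$ then produces the factor $\prod_{\ell\mid q}v_\ell(\alpha_\ell)=V_{mt}(\alpha-\xi_\chi)$. Hence
$$|a_\chi(\alpha)|\le10^{\omega(t)}t^{-1/2}V_{mt}(\alpha-\xi_\chi)\ll t^{-1/3}V_{mt}(\alpha-\xi_\chi).$$
If $tq>M$, then
$$|a_\chi(\alpha)|\le10^{\omega(t)}t^{-1/2}\,\frac{7^{\omega(q)}}{\varphi(q)}\ll(tq)^{-1/3}\le M^{-1/3}.$$
This proves (b).

For $\chi=1$ we have $t=1$ and $\xi_\chi=0$, and every nonzero mean in (i) equals $1$. So $a_1(\alpha)=V_m(\alpha)$ when $q\le M$, and both sides are $O(M^{-1/3})$ when $q>M$. This proves (a). ∎

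The continuous weight is $K(u)=u^{-1/2}(1-u)$ for $0<u\le1$. For real $y$ and $\rho=\beta+i\gamma$ put
$$J_\rho(y)=\int_0^1K(u)(1+u)^{\rho-1}e(yu)\,du,\qquad\kappa(y)=(1+|y|)^{-1/2}.$$

**Lemma 3.2.** *For $1/2\le\beta\le1$ and all real $y,\gamma$ we have*

*(a) $\operatorname{Re}J_1(y)\gg\kappa(y)$;*

*(b) $|J_\rho(y)|\ll\kappa(y+\gamma/2\pi)$;*

*(c) $|J_1(y)-J_\beta(y)|\ll(1-\beta)\kappa(y)$.*

*Proof.* (a) We have
$$K(u)=(1-u)+\int_u^1(s-u)K''(s)\,ds,\qquad K''(s)\ge\tfrac34s^{-5/2}.$$
The integral $\int_0^s(s-u)\cos(2\pi yu)\,du=\sin^2(\pi ys)/(2\pi^2y^2)$ is nonnegative. It is $\gg s^2$ when $s\le s_0=1/(2+2|y|)$. Therefore $\operatorname{Re}J_1(y)\gg\int_0^{s_0}s^{-1/2}\,ds\gg\kappa(y)$.

(b) Put $Y=|2\pi y+\gamma|$; we may assume $Y\ge1$. The amplitude $K(u)(1+u)^{\beta-1}$ is nonnegative, decreasing and at most $u^{-1/2}$. The phase $\Phi(u)=2\pi yu+\gamma\log(1+u)$ has the monotonic derivative
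$$\Phi'(u)=2\pi y+\gamma-\frac{\gamma u}{1+u},$$
and $|\Phi''|\ge|\gamma|/4$. We use the first and second derivative tests [14, Chapter IV].

The interval $[0,1/Y]$ contributes $O(Y^{-1/2})$ trivially. On the part of $[1/Y,1]$ where $|\gamma|u\le Y/2$ we have $|\Phi'|\ge Y/2$, and the contribution is $O(Y^{1/2}\cdot Y^{-1})$. On the remaining part the amplitude is $O((|\gamma|/Y)^{1/2})$, and the contribution is $O((|\gamma|/Y)^{1/2}|\gamma|^{-1/2})$. All three are $O(Y^{-1/2})$.

(c) The function $K(u)\big(1-(1+u)^{\beta-1}\big)$ vanishes at both ends of $[0,1]$, and its derivative is $O((1-\beta)u^{-1/2})$. Estimate trivially if $|y|\le1$, and integrate by parts otherwise. ∎

## 4. Differences and shifted primes

It remains to prove Theorem 3. Let $\eta>0$ be a small constant, and put
$$Z=p^\eta,\qquad M=Z^{30},\qquad Q=M^{18},\qquad T=M^{50}.$$
We assume $T\le p^{1/5}$. Let $w\ge5$ be a large constant integer. Implied constants will not depend on $\eta$ or $w$, and $p$ is large in terms of both.

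Let $\mathcal Z$ be the multiset of zeros $\rho=\beta+i\gamma$, with $\beta\ge1/2$ and $|\gamma|\le T$, of the functions $L(s,\chi)$ with $\chi$ primitive of conductor at most $T$. Write $\chi_\rho$ for the character to which $\rho$ belongs. We use three classical facts.

*Vinogradov's estimate* [5, Chapter 25]. If $(a,q)=1$, $q\le p$ and $|\theta-a/q|\le q^{-2}$, then for $p\le x\le2p$
$$\sum_{p<\ell\le x}e(\theta\ell)\log\ell\ll\big(pq^{-1/2}+p^{4/5}+p^{1/2}q^{1/2}\big)\log^4p.\tag{4.1}$$

*The explicit formula* [5, Chapters 17 and 19]. For primitive $\chi$ with $q_\chi\le T$, and $p\le x\le2p$,
$$\sum_{p<\ell\le x}\chi(\ell)\log\ell=\int_p^x\Big(1_{\chi=1}-\sum_{\rho\in\mathcal Z,\ \chi_\rho=\chi}v^{\rho-1}\Big)dv+O\Big(\frac{p\log^2p}{T}\Big).\tag{4.2}$$
Prime powers and zeros with $\beta<1/2$ have been absorbed in the error term, using $T\le p^{1/5}$.

*The zero-free region and the log-free density estimate* (see [5, Chapter 14], Gallagher [6] and Bombieri [1]; all of this is stated in [13, Sections 1–2]). There are absolute constants $0<c_1\le1$ and $c_2>0$ such that the following holds. At most one member of $\mathcal Z$ has $\beta>1-c_1/\log T$. If this *exceptional zero* exists, it is a real number $\beta_1$, it belongs to a real character $\chi_1$ of conductor $q_1$, and $1-\beta_1\gg1/q_1$. Put $\lambda=(1-\beta_1)\log T$ if it exists and $\lambda=1$ otherwise, so that $\lambda\le1$. Then the number of nonexceptional members of $\mathcal Z$ with $\beta\ge\sigma$ is $O(\lambda T^{c_2(1-\sigma)})$.

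We take $\eta$ so small that $T^{2c_2}\le p$. Partial summation then gives
$$\sum_{\rho\text{ nonexceptional}}p^{\beta-1}\ll\lambda\log p\int_{c_1/\log T}^\infty p^{-v/2}\,dv\ll\lambda\exp\Big(-\frac{c_1}{3000\eta}\Big).\tag{4.3}$$
In particular, $\sum_{\rho\in\mathcal Z}p^{\beta-1}\ll1$.

Let $B$ be as in Theorem 3. For multiples $m$ of $w!$ and real $\theta,\xi$, define
$$F(\theta)=\frac1{|B|}\Big|\sum_{b\in B}e(b\theta)\Big|^2,\qquad W_m(\theta)=\sup_{\alpha\in\mathbb Q}V_m(\alpha)\,\kappa\big(p(\theta-\alpha)\big),$$
$$I(m,\xi)=\int_0^1F(\theta+\xi)W_m(\theta)\,d\theta.$$
The function $W_m$ has period $1$ and takes values in $[0,1]$. Since $\int_0^1F=1$, we have $I(m,\xi)\le1$. For $|\theta|\le1/(6p)$ we have $F(\theta)\ge|B|/4$ and $W_m(\theta)\gg1$. Hence $I(w!,0)\gg|B|/p\ge1/Z$.

We now fix $m$ and $\xi$ so that $m^{-1/4}I(m,\xi)$ is maximal, and write $I=I(m,\xi)$. The maximum exists because $I(m,\xi)$ is uniformly bounded, and is continuous and periodic in $\xi$. We have $1\ge I\gg(m/w!)^{1/4}/Z$. Therefore
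$$m\le Z^5,\qquad I\gg1/Z,\qquad I(mt,\xi')\le t^{1/4}I\quad\text{for all integers }t\ge1\text{ and real }\xi'.\tag{4.4}$$

With these $m$ and $M$, form the weight $\Psi$ of Section 3, and put
$$S(\theta)=\frac1p\sum_{p<\ell<2p}\Psi(\ell-p)\,K\Big(\frac{\ell-p}p\Big)\,e\big(\theta(\ell-p)\big)\log\ell.$$
For $\rho\in\mathcal Z$, let $t_\rho$ be the number $t$ that Lemma 3.1 attaches to $\chi_\rho$, and put $\xi_\rho=\xi_{\chi_\rho}-\gamma/(2\pi p)$.

There are two cases.

- *Case I:* the exceptional zero exists and $q_1\mid m$. Put $\mu=\lambda$, and let $\mathcal Z^*$ be $\mathcal Z$ with the exceptional zero removed.
- *Case II:* otherwise. Put $\mu=1$ and $\mathcal Z^*=\mathcal Z$.

**Lemma 4.1.** *There are absolute constants $c_3,C>0$ such that, for every real $\theta$,*
$$\operatorname{Re}S(\theta)\ge c_3\mu W_m(\theta)-C\sum_{\rho\in\mathcal Z^*}p^{\beta-1}t_\rho^{-1/3}W_{mt_\rho}(\theta-\xi_\rho)-CM^{-1/3}.$$

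*Proof.* Call $\theta$ *major* if $\theta=\alpha+y/p$, where $\alpha$ is rational with denominator at most $Q$ and $|y|\le Q$. Since $2Q^3<p$, this $\alpha$ is unique.

If a rational $\alpha'$ has denominator greater than $Q$, then $m\alpha'$ has denominator greater than $M$, and $V_m(\alpha')\ll M^{-1/2}$ by (3.2). If $|\theta-\alpha'|>Q/p$, then $\kappa(p(\theta-\alpha'))\le Q^{-1/2}$. Hence $W_m(\theta)\ll M^{-1/2}$ when $\theta$ is not major, while for major $\theta$
$$W_m(\theta)\le V_m(\alpha)\kappa(y)+O(M^{-1/2}).\tag{4.5}$$

Suppose first that $\theta$ is not major, and let $\tau$ be a frequency of $\Psi$. By Dirichlet's approximation theorem there is a reduced fraction $a/q$ with
$$q\le p/M^{16},\qquad|\theta+\tau-a/q|\le M^{16}/(pq).$$
If $q\le M^{16}$, then $a/q-\tau$ has denominator at most $Q$, and $\theta$ would be major. So $q>M^{16}$, and (4.1) at the point $\theta+\tau$ gives the bound $O(pM^{-8}\log^4p)$.

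Consider the sum defining $S(\theta)$ with $\Psi(d)$ replaced by $e(\tau d)$. The terms with $\ell-p\le pM^{-8}$ contribute $O(M^{-4}\log p)$ trivially. On the remaining range $K$ is monotonic and at most $M^4$, so partial summation gives $O(M^{-4}\log^4p)$. By (3.1) it follows that $S(\theta)\ll M^{-1}\log^4p$. This proves the lemma for such $\theta$.

Now let $\theta=\alpha+y/p$ be major. The function $\Psi(d)e(\alpha d)$ is a sum of at most $M$ functions, one for each $r$. Each has period at most $M^2Q=M^{20}$ and modulus at most $M^2$. Expanding each in Dirichlet characters, we obtain for primes $\ell>p$
$$\Psi(\ell-p)\,e\big(\alpha(\ell-p)\big)=\sum_\chi a_\chi(\alpha)\chi(\ell),\qquad\sum_\chi|a_\chi(\alpha)|\le M^{23},$$
where $\chi$ runs over the primitive characters of conductor at most $T$.

Write $u=(\ell-p)/p$. We claim that, for each such $\chi$,
$$\frac1p\sum_{p<\ell<2p}\chi(\ell)K(u)e(yu)\log\ell=1_{\chi=1}J_1(y)-\sum_{\rho\in\mathcal Z,\ \chi_\rho=\chi}p^{\rho-1}J_\rho(y)+O(T^{-1/2}\log^2p).$$
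Indeed, the range $u\le1/T$ contributes $O(T^{-1/2}\log p)$ to either side. On $[1/T,1]$ the function $K(u)e(yu)$ has maximum modulus and total variation $O(T^{1/2}+Q)=O(T^{1/2})$. So the claim follows from (4.2) by partial summation. Since $T^{-1/2}=M^{-25}$, we get
$$S(\theta)=a_1(\alpha)J_1(y)-\sum_{\rho\in\mathcal Z}a_{\chi_\rho}(\alpha)\,p^{\rho-1}J_\rho(y)+O(M^{-1}).\tag{4.6}$$

We have $p(\theta-\xi_\rho)=p(\alpha-\xi_{\chi_\rho})+y+\gamma/2\pi$. Hence Lemmas 3.1(b) and 3.2(b) give
$$|a_{\chi_\rho}(\alpha)J_\rho(y)|\ll t_\rho^{-1/3}W_{mt_\rho}(\theta-\xi_\rho)+M^{-1/3}.$$
As $\sum_\rho p^{\beta-1}\ll1$, the zeros in $\mathcal Z^*$ contribute no more than the lemma allows.

The remaining terms of (4.6) have the form $a_1(\alpha)J^*(y)$. In Case II we have $J^*=J_1$. In Case I, $\chi_1(p+d)=\chi_1(p)$ whenever $m\mid d$. Thus $a_{\chi_1}=\chi_1(p)a_1$, and
$$J^*=\big(1-\chi_1(p)p^{\beta_1-1}\big)J_1+\chi_1(p)p^{\beta_1-1}(J_1-J_{\beta_1}).$$
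The first coefficient is at least $1-T^{\beta_1-1}=1-e^{-\lambda}\ge\lambda/2$. By Lemma 3.2(c), the second term is $O(\lambda\kappa(y)/\log T)$.

In both cases, then, $J^*(y)\ll1$, and Lemma 3.2(a) gives $\operatorname{Re}J^*(y)\gg\mu\kappa(y)$. By Lemma 3.1(a) and (4.5),
$$\operatorname{Re}\big(a_1(\alpha)J^*(y)\big)\ge c_3\mu W_m(\theta)-O(M^{-1/3}),$$
as required. ∎

*Proof of Theorem 3.* Suppose that $p+b-b'$ is never prime for $b>b'$ in $B$. Then no frequency $\ell-p$ of $S$ belongs to $B-B$, and so
$$\int_0^1F(\theta+\xi)S(\theta)\,d\theta=0.$$
Multiply the inequality of Lemma 4.1 by $F(\theta+\xi)$ and integrate. The function $W_{mt_\rho}(\theta-\xi_\rho)$ yields $I(mt_\rho,\xi+\xi_\rho)$, which is at most $t_\rho^{1/4}I$ by (4.4). Dividing by $I\gg1/Z$, we find
$$\mu\ll\sum_{\rho\in\mathcal Z^*}p^{\beta-1}t_\rho^{-1/12}+Z^{-9}.\tag{4.7}$$

By (4.3) and $\lambda\le\mu$, the nonexceptional zeros contribute $O\big(\mu\exp(-c_1/(3000\eta))\big)$.

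The exceptional zero can belong to $\mathcal Z^*$ only in Case II, and then $q_1\nmid m$. The conductor of a real primitive character is an odd squarefree number times a divisor of $8$, and $8\mid m$. So some prime factor of $q_1$ does not divide $m$. This prime exceeds $w$ and divides $t_{\beta_1}$. Hence the exceptional zero contributes at most $w^{-1/12}=\mu w^{-1/12}$.

Finally, $\mu\gg Z^{-5}$. This is clear in Case II, and in Case I we have $\mu\ge1-\beta_1\gg1/q_1\ge1/m\ge Z^{-5}$.

Dividing (4.7) by $\mu$, we arrive at
$$1\ll\exp\Big(-\frac{c_1}{3000\eta}\Big)+w^{-1/12}+Z^{-4},$$
with an absolute implied constant. This is false if $\eta$ is small enough, $w$ is large enough, and $p$ is large in terms of both. ∎
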